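\documentclass[reqno, 11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage[text={33pc,605pt},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\cE}{\mathcal{E}^{\omega}}
\newcommand{\cL}{\mathcal{L}_{\theta}^{\omega}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dth}{d_{\theta}^{\omega}}
\newcommand{\pth}{p_{\theta}^{\omega}}
\newcommand{\Cdeg}{C_{\mathrm{deg}}}
\newcommand{\Creg}{C_{\mathrm{reg}}}
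\newcommand{\Cint}{C_{\mathrm{int}}}
\newcommand{\CS}{C_{\mathrm{S}_1}}
\newcommand{\ldef}{\mathrel{\mathop:}=}
\newcommand{\Norm}[2]{\lVert #1 \rVert_{#2}}

\begin{document}

\title[Heat kernel estimates without iteration]{Heat kernel estimates without iteration for random walks under degenerate conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the heat kernel upper bounds of Andres, Deuschel and Slowik for random walks with general speed measure among conductances satisfying an integrability condition. The hypotheses and the range of times are unchanged. In place of Moser's iteration we use one linear differential inequality for a weighted $\ell^2$-norm of the heat kernel, with a weight that is initially small at the starting point of the walk. The on-diagonal decay and the Gaussian factor are obtained in the same step.
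\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Throughout, $G=(V,E)$ is a graph which is infinite, connected and locally finite, and $x\sim y$ means that $\{x,y\}$ is an edge. Each edge $e=\{x,y\}$ carries a \emph{conductance} $\om(e)=\om(x,y)\in(0,\infty)$, and we put
\begin{align*}
  \mu^\om(x)\;\ldef\;\sum_{y\sim x}\om(x,y),
  \qquad
  \nu^\om(x)\;\ldef\;\sum_{y\sim x}\om(x,y)^{-1}.
\end{align*}
Fix a \emph{speed measure} $\theta\colon V\to(0,\infty)$ and let $X$ be the (minimal) continuous-time Markov chain generated by
\begin{align*}
  (\cL f)(x)\;=\;\frac{1}{\theta(x)}\sum_{y\sim x}\om(x,y)\,\big(f(y)-f(x)\big).
\end{align*}
The choices $\theta=\mu^\om$ and $\theta\equiv1$ give the constant speed and the variable speed random walk (CSRW and VSRW). Writing $\mathrm{P}^\om_x$ for the law of $X$ with $X_0=x$, the \emph{heat kernel} is the symmetric function
\begin{align*}
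  \pth(t,x,y)\;\ldef\;\frac{\mathrm{P}^\om_x[X_t=y]}{\theta(y)}.
\end{align*}
Its off-diagonal decay is measured in the \emph{intrinsic metric}
\begin{align}\label{eq:metric}
  \dth(x,y)\;\ldef\;\inf_{\pi}\sum_{e\in\pi}\sigma(e),
  \qquad
  \sigma(\{z,z'\})\;\ldef\;\bigg(1\wedge\frac{\theta(z)\wedge\theta(z')}{\om(z,z')}\bigg)^{\!1/2},
\end{align}
where $\pi$ runs through the paths from $x$ to $y$. This metric never exceeds the graph distance $d$, but it may be of smaller order.

For the CSRW with uniformly elliptic conductances, Gaussian estimates go back to Delmotte \cite{De99}. Without ellipticity they can fail because of traps \cite{BBHK08}. Andres, Deuschel and Slowik proved that upper bounds of Gaussian type survive under an integrability condition, first for the CSRW and VSRW \cite{ADS16a} and then, in corrected form, for general $\theta$ \cite[Theorem~3.2]{ADS19}. Following Zhikov \cite{Zh11}, they combine Davies' method \cite{Da93,CKS87} with a maximal inequality. This requires energy estimates for all powers of a perturbed solution, a Moser iteration in space-time, a further argument to lower the exponent, and a duality step. Another route to off-diagonal bounds is Grigor'yan's two-point method \cite{Gr97}, adapted to graphs in \cite{Fo11,Ch17}, which takes on-diagonal bounds at both vertices as input and involves an iteration of its own. On-diagonal bounds were derived from anchored Nash inequalities by Mourrat and Otto \cite{MO16} for the VSRW on $\bbZ^d$ with conductances bounded above, and recently by Andres, Chen, Slowik and Yin \cite{ACSY26} for general speed measures in dimension $d\geq3$, under different assumptions on the graph. For the VSRW on $\bbZ^d$, Bella and Sch\"affner \cite{BS22} obtained such bounds under a weaker moment condition, by way of a local boundedness theorem. A survey is given in \cite{Ro25}.

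The purpose of this note is to prove \cite[Theorem~3.2]{ADS19}, restated as Theorem~\ref{thm:hke} below, with no maximal inequality, no prior on-diagonal bound and no iteration. For fixed $t$, $y$, $\la\geq0$ and a large constant $k$ we follow the single quantity
\begin{align*}
  F(s)\;=\;\sum_{z\in V}\chi_s(z)^{2k}\,\me^{2\la\dth(y,z)}\,\pth(s,y,z)^2\,\theta(z),
  \qquad
  \chi_s(z)\;=\;1\wedge\bigg(\frac{1+d(y,z)}{\sqrt t}+\frac{2s}{t}\bigg),
\end{align*}
from $s=0$ to $s=t/2$. Initially the cut-off $\chi$ suppresses the point mass at $y$, so $F(0)$ is small. At the end $\chi\equiv1$, so $F(t/2)$ is the norm we need. In between, $\chi$ produces an error term which lives on a ball of radius $\sqrt t$. In this term a fraction $1/k$ of the square of the heat kernel can be paid for by its total mass, and the rest is absorbed by the Dirichlet form. What remains is a linear differential inequality for $F$.

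Several ingredients are borrowed. The exponential weight is that of Davies, and playing the total mass against the energy is Nash's idea \cite{Na58}. The passage from two weighted $\ell^2$-norms to a pointwise bound is as in \cite{Gr97,Fo11}. The closest precursor is \cite[Section~3]{MO16}, which, following \cite{GNO15}, controls an $\ell^2$-norm weighted by a high power of the distance through H\"older's inequality and couples it to a nonlinear inequality for the unweighted norm. High powers of a cut-off are familiar from the test function method \cite{MP01}, and powers of time as weights from decay estimates such as \cite{Sch85}. Our contribution is to merge these weights into one, for which the estimate closes by itself.

Section~\ref{sec:sob} contains the assumptions on $G$ and the Sobolev inequality that we need, and Section~\ref{sec:UHK} the statement and proof of the heat kernel bounds. No result from the papers above is used. The letter $c$ stands for positive constants, not necessarily the same each time, which depend only on the parameters $d,d',p,q,r,\Cdeg,\Creg,\CS,\Cint$ of Assumptions~\ref{ass:graph} and~\ref{ass:int}.

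\section{Sobolev inequality for the weighted graph}\label{sec:sob}

\subsection{Preliminaries}
Let $B(x,R)\ldef\{y\in V: d(x,y)\leq R\}$ and let $|A|$ be the cardinality of $A\subset V$. We label the endpoints of each edge $e$ arbitrarily as $e^+$ and $e^-$ and set $\nabla f(e)\ldef f(e^+)-f(e^-)$. The conditions on the graph are those of \cite[Assumption~2.1]{ADS19}. They hold on $\bbZ^d$ with $d'=d$ and $N_1=N_2=1$.

\begin{assumption}\label{ass:graph}
  There are $d'\geq d\geq2$ and $\Cdeg,\Creg,\CS\in[1,\infty)$, and for each $x\in V$ there are $N_1(x),N_2(x)\in\bbN=\{1,2,\ldots\}$, with the following properties.
  \begin{enumerate}[(i)]
  \item The vertex $x$ has at most $\Cdeg$ neighbours.
  \item $\Creg^{-1}\,n^d\leq|B(x,n)|\leq\Creg\,n^d$ for all integers $n\geq N_1(x)$.
  \item For all integers $n\geq N_2(x)$ and all $f\colon V\to\bbR$ vanishing outside $B(x,n)$,
    \begin{align}\label{eq:S1}
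      \Norm{f}{\ell^{d'/(d'-1)}(V)}\;\leq\;\CS\,n^{1-d/d'}\sum_{e\in E}|\nabla f(e)|.
    \end{align}
  \end{enumerate}
\end{assumption}

For finitely supported $f$ and $g$, summation by parts identifies the Dirichlet form as
\begin{align*}
  \cE(f,g)\;\ldef\;\sum_{e\in E}\om(e)\,\nabla f(e)\,\nabla g(e)\;=\;-\langle f,\cL g\rangle_{\ell^2(V,\theta)},
\end{align*}
and we abbreviate $\cE(g)\ldef\cE(g,g)$. On a finite non-empty set $B\subset V$ we use the averaged norms
\begin{align*}
  \Norm{f}{p,B}\;\ldef\;\bigg(\frac1{|B|}\sum_{z\in B}|f(z)|^p\bigg)^{\!1/p},
  \qquad
  \Norm{f}{p,B,\theta}\;\ldef\;\Norm{f\,\theta^{1/p}}{p,B},
\end{align*}
with the maximum norm for $p=\infty$. For these norms H\"older's inequality reads
\begin{align}\label{eq:holder}
  \Big\lVert\prod\nolimits_i|f_i|^{a_i}\Big\rVert_{1,B}\;\leq\;\prod\nolimits_i\Norm{f_i}{p_i,B}^{a_i}
  \qquad\text{if $a_i\geq0$ and $\sum\nolimits_i a_i/p_i\leq1$.}
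\end{align}

\subsection{Sobolev inequality without boundary condition}
The next lemma is a variant of the weighted Sobolev inequality of \cite{ADS15} for functions which need not vanish outside the ball.

\begin{lemma}\label{lem:sob}
  Let $q\in(d'/2,\infty]$, with $q<\infty$ if $d'=2$, and define $\rho\in(1,\infty)$ by
  \begin{align}\label{eq:rho}
    \frac1\rho\;=\;1-\frac2{d'}+\frac1q.
  \end{align}
  Then, for every integer $n\geq N_1(x)\vee N_2(x)$ and every finitely supported $g\geq0$,
  \begin{align*}
    \Norm{g^2}{\rho,B(x,n)}
    \;\leq\;c\,n^{2-d}\Big(\Norm{\nu^\om}{q,B(x,2n)}\,\cE(g)
    +n^{-2}\,\Norm{1/\theta}{q,B(x,2n)}\,\Norm{g}{\ell^2(V,\theta)}^2\Big).
  \end{align*}
\end{lemma}

\begin{proof}
  Put $B'\ldef B(x,2n)$ and $f\ldef\eta g$, where $\eta\ldef1\wedge(2-d(x,\cdot)/n)_+$. Let $a\ldef2\rho(1-1/d')>1$ and $1/\beta\ldef1/2+1/(2q)$, so that $(a-1)/(2\rho)+1/\beta=1$. We apply \eqref{eq:S1} on $B'$ to $f^a$. Since $|\nabla f^a(e)|\leq a\,(f(e^+)\vee f(e^-))^{a-1}|\nabla f(e)|$ and the degrees are bounded, H\"older's inequality gives
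  \begin{align}\label{eq:sob1}
    \Norm{f}{\ell^{2\rho}(V)}^{a}\;\leq\;c\,n^{1-d/d'}\,\Norm{f}{\ell^{2\rho}(V)}^{a-1}\,\Norm{\nabla f}{\ell^\beta(E)}.
  \end{align}
  Now $\nabla f(e)=0$ unless both endpoints of $e$ lie in $B'$, and $|\nabla f(e)|\leq|\nabla g(e)|+g(e^-)/n$. Write $\nabla g=\om^{-1/2}\cdot\om^{1/2}\nabla g$ and $g=\theta^{-1/2}\cdot\theta^{1/2}g$. H\"older's inequality with exponents $2q$ and $2$ yields
  \begin{align*}
    \Norm{\nabla f}{\ell^\beta(E)}^2
    \;\leq\;c\,|B'|^{1/q}\Big(\Norm{\nu^\om}{q,B'}\,\cE(g)+n^{-2}\,\Norm{1/\theta}{q,B'}\,\Norm{g}{\ell^2(V,\theta)}^2\Big).
  \end{align*}
  Insert this into \eqref{eq:sob1}. As $f=g$ on $B(x,n)$ and $2-2d/d'+d/q-d/\rho=2-d$, the claim follows from Assumption~\ref{ass:graph}(ii).
\end{proof}

\section{Heat kernel upper bounds}\label{sec:UHK}
The condition on $\om$ and $\theta$ is \cite[Assumption~3.1]{ADS19}.

\begin{assumption}\label{ass:int}
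  There are $p,q,r\in(1,\infty]$ with
  \begin{align}\label{eq:pqr}
    \frac1r+\frac1p\Big(1-\frac1r\Big)+\frac1q\;<\;\frac2{d'},
  \end{align}
  a constant $\Cint\in[1,\infty)$ and, for each $x\in V$, a number $N_4(x,\om)\in\bbN$ such that every ball $B=B(x,n)$ with integer radius $n\geq N_4(x,\om)$ satisfies
  \begin{align}\label{eq:int}
    \Norm{1\vee\mu^\om/\theta}{p,B,\theta}\cdot\Norm{1\vee\nu^\om}{q,B}\cdot\Norm{1\vee\theta}{r,B}\cdot\Norm{1\vee1/\theta}{q,B}\;\leq\;\Cint.
  \end{align}
\end{assumption}

We keep the numbering of the thresholds from \cite{ADS19} and set $N(x)\ldef N_1(x)\vee N_2(x)\vee N_4(x,\om)$.

\begin{theorem}\label{thm:hke}
  Under Assumptions~\ref{ass:graph} and~\ref{ass:int} there are $\ga\geq0$ and $c_2<\infty$ such that, for all $x,y\in V$ and all $t$ with $\sqrt t\geq N(x)$,
  \begin{align}\label{eq:main}
    \pth(t,x,y)\;\leq\;c_2\,t^{-d/2}\bigg(1+\frac{d(x,y)}{\sqrt t}\bigg)^{\!\ga}
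    \exp\bigg(\!-\frac{\dth(x,y)}4\,\log\bigg(1+\frac{\dth(x,y)}{2\Cdeg\,t}\bigg)\bigg).
  \end{align}
  In particular, for any $c_1,c_5>0$ there are $c_3,c_4>0$ such that, for the same $x$, $y$ and $t$,
  \begin{enumerate}[(i)]
  \item if $\dth(x,y)\leq c_1t$, then
    \begin{align*}
      \pth(t,x,y)\;\leq\;c_2\,t^{-d/2}\bigg(1+\frac{d(x,y)}{\sqrt t}\bigg)^{\!\ga}\exp\bigg(\!-c_3\,\frac{\dth(x,y)^2}{t}\bigg);
    \end{align*}
  \item if $\dth(x,y)\geq c_5t$, then
    \begin{align*}
      \pth(t,x,y)\;\leq\;c_2\,t^{-d/2}\bigg(1+\frac{d(x,y)}{\sqrt t}\bigg)^{\!\ga}\exp\bigg(\!-c_4\,\dth(x,y)\bigg(1\vee\log\frac{\dth(x,y)}{t}\bigg)\bigg).
    \end{align*}
  \end{enumerate}
\end{theorem}

\begin{remark}
  (i) The constants $\ga$ and $c_2$ depend only on the parameters listed at the end of the introduction, $c_3$ only on $c_1$ and $\Cdeg$, and $c_4$ only on $c_5$ and $\Cdeg$. The choice $c_1=c_5$ covers all $y\in V$. For the value of $\ga$ see Remark~\ref{rem:gamma}.

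  (ii) As in \cite{ADS19}, no lower bound on $t$ in terms of $N(y)$ is imposed. Indeed, the volume, Sobolev and integrability conditions will be used only on balls centred at $x$ of radius at least $\sqrt t$.
\end{remark}

We begin with two preparations. First, each of the four factors $A_1,\ldots,A_4$ in \eqref{eq:int} is bounded separately. Indeed, $A_2,A_3,A_4\geq1$, and $A_1\geq\Norm{\theta}{1,B}^{1/p}\geq A_4^{-1/p}$ by Jensen's inequality. Hence $A_1\leq\Cint$ and $(A_2A_3A_4)^{1-1/p}\leq\Cint$. As $p>1$, we get
\begin{align}\label{eq:sep}
  \Norm{1\vee\mu^\om/\theta}{p,B,\theta}+\Norm{\nu^\om}{q,B}+\Norm{\theta}{r,B}+\Norm{1/\theta}{q,B}\;\leq\;c
\end{align}
for all $B=B(x,n)$ with $n\geq N(x)$.

Second, we choose the exponents. If $d'=2$ and $q=\infty$, we replace $q$ by a large finite number, which preserves \eqref{eq:pqr} and \eqref{eq:int}. Thus Lemma~\ref{lem:sob} applies. With $\rho$ as in \eqref{eq:rho}, condition \eqref{eq:pqr} says precisely that $1/\rho+1/p+(1-1/p)/r<1$. We may therefore fix $k$ so large that
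\begin{align}\label{eq:k}
  b\;\ldef\;1-\frac1p-\frac2k\;\geq\;0,
  \qquad
  \frac{1-1/k}{\rho}+\frac2k+\frac1p+\frac br\;\leq\;1,
  \qquad
  \ga\;\ldef\;k-1-\frac d2\;\geq\;\frac d{2q}.
\end{align}

\subsection{Weighted energy estimate for the Cauchy problem}
Let $y\in V$, $t\geq1$ and $\la\geq0$, and write $R\ldef\sqrt t$. To keep all sums finite we kill the walk at its exit time $\tau_A$ from a finite set $A\ni y$ and consider
\begin{align*}
  u_s(z)\;\ldef\;\frac{\mathrm{P}_y^\om[X_s=z,\ s<\tau_A]}{\theta(z)}.
\end{align*}
This function is non-negative, vanishes outside $A$, and satisfies
\begin{align}\label{eq:cauchy}
  \partial_su_s=\cL u_s\ \text{ on $A$},
  \qquad
  u_0=\frac{\mathbf{1}_{\{y\}}}{\theta(y)},
  \qquad
  \sum_{z\in V}u_s(z)\,\theta(z)\leq1.
\end{align}
For $s\in[0,t/2]$ define
\begin{align*}
  \chi_s\;\ldef\;1\wedge\bigg(\frac{1+d(y,\cdot)}{R}+\frac{2s}t\bigg),
  \qquad
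  \psi\;\ldef\;\la\,\dth(y,\cdot),
  \qquad
  g_s\;\ldef\;\chi_s^k\,\me^{\psi}\,u_s,
\end{align*}
and $F(s)\ldef\Norm{g_s}{\ell^2(V,\theta)}^2$. The function $F$ is continuous and piecewise $C^1$. We mostly drop the index $s$. Finally, let $h(a)\ldef\cosh(2a)-1$. Convexity of $\cosh$ and its power series show that, for $a,a'\in\bbR$ and $|\xi|\leq1$,
\begin{align}\label{eq:h}
  2\big(\cosh(a+a')-1\big)\;\leq\;h(a)+h(a'),
  \qquad
  h(\xi a)\;\leq\;\xi^2\,h(a).
\end{align}

\begin{lemma}\label{lem:energy}
  For all but finitely many $s\in[0,t/2]$,
  \begin{align}\label{eq:energy}
    F'\;\leq\;-2\,\cE(g)+\Cdeg\,h(\la)\,F
    +\frac ct\sum_{z\in B(y,R)}\frac{g(z)^2}{\chi(z)^2}\,\big(\theta\vee\mu^\om\big)(z).
  \end{align}
\end{lemma}

\begin{proof}
  Put $\phi\ldef\chi^k\me^\psi$. By \eqref{eq:cauchy},
  \begin{align}\label{eq:deriv}
    F'\;=\;-2\,\cE(\phi g,g/\phi)+2k\sum_{z\in V}\frac{\partial_s\chi(z)}{\chi(z)}\,g(z)^2\,\theta(z).
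  \end{align}
  If $z\notin B(y,R)$, then $\chi_s=1$ at $z$ and at all its neighbours, for every $s$. Since $\partial_s\chi\leq2/t$ and $\chi\leq1$, the second term in \eqref{eq:deriv} is bounded by the last term in \eqref{eq:energy}.

  For the first term, multiplying out gives on each edge
  \begin{align*}
    \nabla(\phi g)\,\nabla(g/\phi)\;=\;(\nabla g)^2-2\,g(e^+)\,g(e^-)\,\big(\cosh(\nabla\log\phi)-1\big).
  \end{align*}
  Using $2g(e^+)g(e^-)\leq g(e^+)^2+g(e^-)^2$ and \eqref{eq:h}, we obtain
  \begin{align*}
    -2\,\cE(\phi g,g/\phi)\;\leq\;-2\,\cE(g)
    +\sum_{z\in V}g(z)^2\sum_{e\ni z}\om(e)\Big(h\big(\nabla\psi(e)\big)+h\big(k\nabla\log\chi(e)\big)\Big).
  \end{align*}
  Let $e\ni z$. By \eqref{eq:metric} we have $|\nabla\psi(e)|\leq\la\sigma(e)$ and $\sigma(e)\leq1$, so \eqref{eq:h} implies
  \begin{align*}
    \om(e)\,h\big(\nabla\psi(e)\big)\;\leq\;\om(e)\,\sigma(e)^2\,h(\la)\;\leq\;\theta(z)\,h(\la).
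  \end{align*}
  Further, $|\nabla\chi|\leq1/R\leq\chi$, so the values of $\chi$ at the two ends of $e$ differ by a factor of at most $2$. Hence $|\nabla\log\chi(e)|\leq2/(R\chi(z))$, and \eqref{eq:h} with $\xi=1/(R\chi(z))$ gives
  \begin{align*}
    h\big(k\nabla\log\chi(e)\big)\;\leq\;\frac{h(2k)}{t\,\chi(z)^2}\,\mathbf{1}_{B(y,R)}(z).
  \end{align*}
  Summing the last two bounds over $e\ni z$ proves \eqref{eq:energy}.
\end{proof}

\begin{prop}\label{prop:l2}
  For all $x,y\in V$, $\la\geq0$ and $t$ with $\sqrt t\geq N(x)$,
  \begin{align*}
    \sum_{z\in V}\me^{2\la\dth(y,z)}\,\pth(t/2,y,z)^2\,\theta(z)
    \;\leq\;c\,t^{-d/2}\bigg(1+\frac{d(x,y)}{\sqrt t}\bigg)^{\!2\ga}\,\me^{\Cdeg h(\la)t}.
  \end{align*}
\end{prop}

\begin{proof}
  Let $n\ldef\lceil d(x,y)+R\rceil$ and $B\ldef B(x,n)$. Then $B(y,R)\subset B$ and $n\geq R\geq N(x)$. Denote the sum in \eqref{eq:energy} by $S$. Since $g/\chi^k=\me^\psi u$, its summand factorises as
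  \begin{align*}
    \frac{g^2}{\chi^2}\,(\theta\vee\mu^\om)
    \;=\;\big(g^2\big)^{1-1/k}\cdot\big(\me^\psi u\,\theta\big)^{2/k}\cdot\big(1\vee\mu^\om/\theta\big)\,\theta^{1/p}\cdot\theta^{\,b}.
  \end{align*}
  On $B(y,R)$ we have $\psi\leq\la R$, because $\dth\leq d$. By \eqref{eq:k} we may apply \eqref{eq:holder} with the exponents $\rho,1,p,r$, which gives
  \begin{align*}
    S\;\leq\;|B|\;\Norm{g^2}{\rho,B}^{1-1/k}\;\big(\me^{\la R}\,\Norm{u\theta}{1,B}\big)^{2/k}\;
    \Norm{1\vee\mu^\om/\theta}{p,B,\theta}\;\Norm{\theta}{r,B}^{b}.
  \end{align*}
  The last two factors are bounded by \eqref{eq:sep}, and $\Norm{u\theta}{1,B}\leq c\,n^{-d}$ by \eqref{eq:cauchy}. Lemma~\ref{lem:sob}, \eqref{eq:sep} and $n^2\geq t$ show that $\Norm{g^2}{\rho,B}\leq c\,n^{2-d}(\cE(g)+F/t)$. The powers of $n$ add up to
  \begin{align*}
    d+(2-d)\Big(1-\frac1k\Big)-\frac{2d}k\;=\;\frac{2\ga}k.
  \end{align*}
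  Therefore, by Young's inequality, the last term in \eqref{eq:energy} is at most
  \begin{align*}
    c\,\Big(\cE(g)+\frac Ft\Big)^{\!1-1/k}\Big(t^{-k}\,n^{2\ga}\,\me^{2\la R}\Big)^{\!1/k}
    \;\leq\;\cE(g)+\frac Ft+c\,t^{-k}\,n^{2\ga}\,\me^{2\la R}.
  \end{align*}
  The Dirichlet form is absorbed, and we arrive at the linear inequality
  \begin{align*}
    F'\;\leq\;\Big(\Cdeg\,h(\la)+\frac1t\Big)F+c\,t^{-k}\,n^{2\ga}\,\me^{2\la R}.
  \end{align*}
  Since $\chi_0(y)=1/R$ and $\psi(y)=0$, the initial value satisfies, by \eqref{eq:sep} and \eqref{eq:k},
  \begin{align*}
    F(0)\;=\;\frac{t^{-k}}{\theta(y)}\;\leq\;t^{-k}\,|B|^{1/q}\,\Norm{1/\theta}{q,B}\;\leq\;c\,t^{-k}\,n^{2\ga}.
  \end{align*}
  Gronwall's lemma, $t\geq1$ and $2\la R\leq1+\la^2t\leq1+h(\la)t/2$ now yield
  \begin{align*}
    F(t/2)\;\leq\;c\,t^{1-k}\,n^{2\ga}\,\me^{2\la R+\Cdeg h(\la)t/2}
    \;\leq\;c\,t^{-d/2}\,(n/R)^{2\ga}\,\me^{\Cdeg h(\la)t}.
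  \end{align*}
  Here $n/R\leq2(1+d(x,y)/\sqrt t)$ and $\chi_{t/2}\equiv1$. As $A\uparrow V$ we have $u_{t/2}\uparrow\pth(t/2,y,\cdot)$, and monotone convergence completes the proof.
\end{proof}

\subsection{Heat kernel bounds}
\begin{proof}[Proof of Theorem~\ref{thm:hke}]
  Write $D\ldef\dth(x,y)$. The semigroup property, symmetry and the triangle inequality give, for every $\la\geq0$,
  \begin{align*}
    \pth(t,x,y)\;\leq\;\me^{-\la D}\sum_{z\in V}\me^{\la\dth(x,z)}\pth(t/2,x,z)\cdot\me^{\la\dth(y,z)}\pth(t/2,y,z)\;\theta(z).
  \end{align*}
  We use the Cauchy--Schwarz inequality and apply Proposition~\ref{prop:l2} to the pairs $(x,x)$ and $(x,y)$. This results in
  \begin{align*}
    \pth(t,x,y)\;\leq\;c\,t^{-d/2}\bigg(1+\frac{d(x,y)}{\sqrt t}\bigg)^{\!\ga}\exp\big(\!-\la D+\Cdeg\,h(\la)\,t\big).
  \end{align*}
  Comparing power series shows that $h(\la)\leq\la(\me^{2\la}-1)$. If we define $\la$ by $\me^{2\la}=1+D/(2\Cdeg t)$, the argument of the exponential is thus at most $-\la D/2$, which is \eqref{eq:main}.

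  It remains to consider $L(s)\ldef\frac14\log(1+s/(2\Cdeg))$ at $s=D/t$. By concavity $L(s)\geq sL(c_1)/c_1$ on $[0,c_1]$, which gives (i). On $[c_5,\infty)$ the ratio $L(s)/(1\vee\log s)$ is continuous and positive and tends to $1/4$ at infinity. So it has a positive infimum $c_4$, which gives (ii).
\end{proof}

\begin{remark}\label{rem:gamma}
  The exponent $\ga$ can be made explicit. Let $p_*$ and $r_*$ be the H\"older conjugates of $p$ and $r$, and put $\delta\ldef1/p_*-r_*/\rho$, which is positive by \eqref{eq:pqr}. For $k=1+(1+1/p)/\delta$ one has $b=(1-1/k)\,r_*/\rho>0$, so the second condition in \eqref{eq:k} holds with equality. The third holds as well, since $\delta\leq2/d-1/q$ and $d\geq2$ imply $2k-2\geq2/\delta\geq d+d/q$. Hence Theorem~\ref{thm:hke} is valid with
  \begin{align*}
    \ga\;=\;\frac{1+1/p}{\delta}-\frac d2.
  \end{align*}
  This is smaller than the value $p_*(1+1/\delta)-d/2$ produced by the iteration in \cite{ADS19}, and it vanishes when $d'=d\geq3$ and $p=q=r=\infty$.
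\end{remark}

\begin{thebibliography}{99}

\bibitem{ACSY26}
S.~Andres, X.~Chen, M.~Slowik, and K.~Yin.
Anchored Nash inequalities and heat kernel bounds for a class of random conductance models with long-range jumps.
Preprint, arXiv:2607.14718, 2026.

\bibitem{ADS15}
S.~Andres, J.-D. Deuschel, and M.~Slowik.
Invariance principle for the random conductance model in a degenerate ergodic environment.
\emph{Ann. Probab.}, 43(4):1866--1891, 2015.

\bibitem{ADS16a}
S.~Andres, J.-D. Deuschel, and M.~Slowik.
Heat kernel estimates for random walks with degenerate weights.
\emph{Electron. J. Probab.}, 21:Paper No.~33, 2016.

\bibitem{ADS19}
S.~Andres, J.-D. Deuschel, and M.~Slowik.
Heat kernel estimates and intrinsic metric for random walks with general speed measure under degenerate conductances.
\emph{Electron. Commun. Probab.}, 24:Paper No.~5, 2019. arXiv:1711.11119.

\bibitem{BS22}
P.~Bella and M.~Sch\"affner.
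Non-uniformly parabolic equations and applications to the random conductance model.
\emph{Probab. Theory Related Fields}, 182:353--397, 2022.

\bibitem{BBHK08}
N.~Berger, M.~Biskup, C.~E. Hoffman, and G.~Kozma.
Anomalous heat-kernel decay for random walk among bounded random conductances.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 44(2):374--392, 2008.

\bibitem{CKS87}
E.~A. Carlen, S.~Kusuoka, and D.~W. Stroock.
Upper bounds for symmetric Markov transition functions.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 23(2, suppl.):245--287, 1987.

\bibitem{Ch17}
X.~Chen.
Pointwise upper estimates for transition probabilities of continuous time random walks on graphs.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53(1):27--45, 2017.

\bibitem{Da93}
E.~B. Davies.
Large deviations for heat kernels on graphs.
\emph{J. London Math. Soc. (2)}, 47(1):65--72, 1993.

\bibitem{De99}
T.~Delmotte.
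Parabolic Harnack inequality and estimates of Markov chains on graphs.
\emph{Rev. Mat. Iberoamericana}, 15(1):181--232, 1999.

\bibitem{Fo11}
M.~Folz.
Gaussian upper bounds for heat kernels of continuous time simple random walks.
\emph{Electron. J. Probab.}, 16:1693--1722, 2011.

\bibitem{GNO15}
A.~Gloria, S.~Neukamm, and F.~Otto.
Quantification of ergodicity in stochastic homogenization: optimal bounds via spectral gap on Glauber dynamics.
\emph{Invent. Math.}, 199(2):455--515, 2015.

\bibitem{Gr97}
A.~Grigor'yan.
Gaussian upper bounds for the heat kernel on arbitrary manifolds.
\emph{J. Differential Geom.}, 45(1):33--52, 1997.

\bibitem{MP01}
E.~Mitidieri and S.~I. Pohozaev.
A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities.
\emph{Proc. Steklov Inst. Math.}, 234, 2001.

\bibitem{MO16}
J.-C. Mourrat and F.~Otto.
Anchored Nash inequalities and heat kernel bounds for static and dynamic degenerate environments.
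\emph{J. Funct. Anal.}, 270(1):201--228, 2016.

\bibitem{Na58}
J.~Nash.
Continuity of solutions of parabolic and elliptic equations.
\emph{Amer. J. Math.}, 80:931--954, 1958.

\bibitem{Ro25}
C.~Rose.
Off-diagonal upper heat kernel bounds on graphs with unbounded geometry.
Preprint, arXiv:2502.20239, 2025.

\bibitem{Sch85}
M.~E. Schonbek.
$L^2$ decay for weak solutions of the Navier--Stokes equations.
\emph{Arch. Rational Mech. Anal.}, 88(3):209--222, 1985.

\bibitem{Zh11}
V.~V. Zhikov.
Estimates of Nash--Aronson type for degenerate parabolic equations.
\emph{Sovrem. Mat. Fundam. Napravl.}, 39:66--78, 2011.

\end{thebibliography}

\end{document}
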